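\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\rel}{|\!|}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\Huge An optimal entropy bound\\ due to translation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the local entropy of a vector, relative to a local net $H$ of standard subspaces on $\RR^{d+1}$, by its energy and mass. If $d\geq 3$ and $O_R$ is a double cone of radius $R$, then
$S_H(\phi\rel O_R)\leq \pi R\,(\phi,(P+M)\phi)\leq 2\pi R\,(\phi,P\phi)$,
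with $P$ the Hamiltonian and $M$ the mass operator. The only symmetry needed is a positive energy representation of the translations, without invariant vectors. Lorentz covariance and the Bisognano-Wichmann property are not assumed, and $\phi$ need not be localized. The bound is optimal at every value of the energy and of the mass, and it fails for $d\leq 2$. In second quantization, we obtain the Bekenstein-type inequality $S\leq 2\pi RE$ for all states of a free Bose field.
\end{abstract}

\section{Introduction}

The entropy $S(\phi\rel H)$ of a vector $\phi$ with respect to a standard subspace $H$ of a Hilbert space $\cH$ was introduced in \cite{L19,CLR20}. It is the relative entropy between the coherent state of $\phi$ and the vacuum, on the second quantization algebra of $H$. If $O\mapsto H(O)$ is a local net of standard subspaces on the Minkowski spacetime $\RR^{d+1}$, then $S_H(\phi\rel O)=S(\phi\rel H(O))$ measures the information that $\phi$ carries in $O$.

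Longo and Morinelli \cite{LM24} showed that this quantity is controlled by the symmetries. For a Poincar\'e covariant net with the Bisognano-Wichmann property, they proved
\begin{equation}\label{LM}
S_H(\phi\rel O)\leq S_{\tilde U}(\phi\rel O)\,,
\end{equation}
where $\tilde U$ is the covariance representation extended by the PCT operator. The right-hand side is the entropy of $\phi$ for the dual net. It is defined through modular theory, and is evaluated in \cite{LM24} for chiral nets.

Explicit bounds, of the form proposed by Bekenstein \cite{B81}, have since been obtained under localization assumptions. Longo \cite{L25} proved $S\leq 2\pi RE$ for states localized in a region of width $2R$, and Hollands and Longo \cite{HL25} treated charged and approximately localized states, with additive corrections. Hollands, Longo and Morsella \cite{HLM26} proved $S_H(\phi\rel O)\leq 2\pi R\,(\phi,P\phi)$ for $\phi\in H(O)$, and asked which bound holds if $\phi$ is not localized. For Klein-Gordon waves, they gave one in terms of the energy inside the region and of a boundary term defined by a variational problem.

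In this paper, $H$ is local and covariant under a positive energy representation of the translations, with Hamiltonian $P$ and mass operator $M$. Let $O_R$ be the double cone of radius $R$ centered at the origin. For $d\geq 3$, we shall prove
\begin{equation}\label{main}
S_H(\phi\rel O_R)\leq \pi R\,\big(\phi,(P+M)\phi\big)\leq 2\pi R\,(\phi,P\phi)
\end{equation}
for \emph{every} vector $\phi$ orthogonal to the translation invariant vectors. So there is an explicit universal bound that requires neither Lorentz covariance, nor the Bisognano-Wichmann property, nor a PCT operator. In the setting of \cite{LM24}, it applies to the dual net too, and so estimates the right-hand side of \eqref{LM}. Compared with \cite{HLM26}, it needs no localization and, on double cones, is smaller by a factor of up to two.

The bound \eqref{main} cannot be improved: already for the scalar representation of mass $m$, the function $\pi(E+m)$ cannot be lowered at any energy $E$. Moreover, no universal bound proportional to the energy exists if $d\leq 2$.

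Behind \eqref{main} is the following estimate for the modular operator $\Delta$ of $H(O_R)$, valid for $d\geq 2$:
\begin{equation}\label{modular}
e^{-R\tan(\pi s)(P+M)}\leq (\cos\pi s)^{d-1}\,\Delta^s\,,\qquad 0<s<1/2\,.
\end{equation}
For double cones, it strengthens the inequality $e^{-2R\tan(\pi s)P}\leq\Delta^s$ of Buchholz, D'Antoni and Longo \cite{BDL90,BDL07}, on which \cite{L25} is based. It implies $-\log\Delta\leq\pi R(P+M)$; for conformal nets, $-\log\Delta\leq \pi RP$ is known, see \cite{BC13,BW26}. The factor $(\cos\pi s)^{d-1}$ is what removes the localization assumption, as it compensates the derivative of $\tan\pi s$ exactly when $d\geq 3$.

Finally, we combine \eqref{modular} with a logarithmic Sobolev inequality, essentially the one of Beigi and Mehrabi \cite{BM26}. This extends \eqref{main} from coherent states to all normal states of the second quantization net, for any masses, spins and number of species. For interacting nets of von Neumann algebras, we obtain the bound only for localized states; whether it holds for all states remains open.

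\section{Entropy and standard subspaces}

We refer to \cite{L08,CLR20,LM24} for the background. Hilbert spaces are separable and scalar products are linear in the second variable. If $T$ is positive and selfadjoint, $(\phi,T\phi)$ stands for $\|T^{1/2}\phi\|^2\in[0,+\infty]$.

A closed real linear subspace $H\subset\cH$ is \emph{cyclic} if $H+iH$ is dense, and \emph{standard} if moreover $H\cap iH=\{0\}$. Its symplectic complement is denoted by $H'$. The Tomita operator $S_H:h+ik\mapsto h-ik$ of a standard subspace has domain $H+iH$ and polar decomposition $J_H\Delta_H^{1/2}$. A closed real linear subspace $L\subset H$ is standard in $\overline{L+iL}$, and $S_L$, $J_L$, $\Delta_L$ act on this space.

For $\lambda>0$, define the continuous functions
\[
A(\lambda)=\frac{\log\lambda}{\lambda-1}\,,\qquad B(\lambda)=\lambda^{1/2}A(\lambda)\,,\qquad
\theta(\lambda)=A(\lambda)+B(\lambda)=\frac{\log\lambda}{\lambda^{1/2}-1}\,.
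\]
Then $B$ is bounded, $B(\lambda)=B(\lambda^{-1})$, and
\begin{equation}\label{inv}
A(\lambda)^{-1}=\int_0^1\lambda^s\,ds\,,\qquad \theta(\lambda)^{-1}=\int_0^{1/2}\lambda^s\,ds\,.
\end{equation}
The \emph{entropy} of $\phi\in\cH$ with respect to $H$ is (see \cite[Sect.~7.1]{LM24})
\[
S(\phi\rel H)=\big(\phi,A(\Delta_H)\phi\big)-\Re\big(\phi,J_HB(\Delta_H)\phi\big)\,.
\]
It is non-negative, increasing in $H$, and additive over direct sums.

\begin{lemma}\label{ent}
For every $\phi\in\cH$,
\[
S(\phi\rel H)\leq\big(\phi,\theta(\Delta_H)\phi\big)\,,\qquad
S(\phi\rel H)+S(i\phi\rel H)=2\big(\phi,A(\Delta_H)\phi\big)\,.
\]
\end{lemma}
\begin{proof}
$J_H$ commutes with $B(\Delta_H)$, so $|(\phi,J_HB(\Delta_H)\phi)|\leq(\phi,B(\Delta_H)\phi)$; this gives the inequality. The equality holds because $J_H$ is anti-linear.
\end{proof}

\begin{lemma}\label{approx}
Let $L_1\subset L_2\subset\cdots$ be finite-dimensional real subspaces of $H$ with dense union. If $v\in L_1+iL_1$ and $0<s<1$, then $(v,\Delta_{L_n}^sv)\to(v,\Delta_H^sv)$.
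\end{lemma}
\begin{proof}
For $L=L_n$ or $L=H$, the spectral theorem gives
\[
(v,\Delta_L^sv)=\frac{\sin\pi s}{\pi}\int_0^\infty\inf_{w\in L+iL}\big\{\|v-w\|^2+t^{-1}\|S_Hw\|^2\big\}\,t^{s-1}dt\,,
\]
as the infimum equals $(v,\Delta_L(t+\Delta_L)^{-1}v)$. Since $\bigcup_n(L_n+iL_n)$ is a core for $S_H$, the integrands for $L_n$ decrease to the one for $H$.
\end{proof}

\section{Nets of standard subspaces}

In this paper, a \emph{net} assigns a closed real linear subspace $H(O)\subset\cH$ to each double cone $O\subset\RR^{d+1}$, in such a way that:
\begin{itemize}
\item $H(O_1)\subset H(O_2)$ if $O_1\subset O_2$ (\emph{isotony});
\item $H(O_1)\subset H(O_2)'$ if $O_1$, $O_2$ are spacelike separated (\emph{locality});
\item $U(x)H(O)=H(O+x)$, where $U(x)=e^{i(x_0P-\bx\cdot\mathbf P)}$ is a unitary representation of $\RR^{d+1}$ with spectrum in the closed forward light cone (\emph{translation covariance});
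\item each $H(O)$ is cyclic (\emph{Reeh-Schlieder property}).
\end{itemize}
The Poincar\'e covariant nets of \cite{LM24} have these properties. For a region $C$, let $H(C)$ be the closed span of the $H(O)$ with $O\subset C$, and put $S_H(\phi\rel C)=S(\phi\rel H(C))$. By locality, $H(C)$ is standard if $C$ is a double cone or a wedge. We set
\[
O_R=\{x:|x_0|+|\bx|<R\}\,,\qquad M=(P^2-\mathbf P^2)^{1/2}\,,
\]
so $0\leq M\leq P$. Let $Q$ be the projection onto the $U$-invariant vectors.

\begin{lemma}\label{mass}
If $W$ is a wedge and $f$ is a real bounded Borel function, then $f(M)$ and $Q$ map $H(W)$ into itself.
\end{lemma}
\begin{proof}
We use Borchers' theorem for standard subspaces \cite{Bo92,L08}. It states that if $K$ is standard, and $T(a)$ is a one-parameter unitary group with positive generator such that $T(a)K\subset K$ for $\pm a\geq0$, then $\Delta_K^{it}T(a)\Delta_K^{-it}=T(e^{\mp2\pi t}a)$ and $J_KT(a)J_K=T(-a)$.

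This applies to $K=H(W)$ and to the two lightlike translation groups of $W$. The translations along the edge of $W$ preserve $K$, so they commute with $\Delta_K$ and $J_K$. Hence $\Delta_K^{it}$ and $J_K$ act on $(P,\mathbf P)$ by Lorentz transformations. So they commute with $f(M)$ and $Q$, which therefore preserve $K=\ker(S_K-1)$.
\end{proof}

By this lemma, $H_0(O)=\overline{QH(O)}$ and $H_1(O)=\overline{(1-Q)H(O)}$ are nets on $Q\cH$ and $(1-Q)\cH$. As $H(O)\subset H_0(O)\oplus H_1(O)$, we have $S_H(\phi\rel O)\leq S_{H_1}(\phi\rel O)$ if $Q\phi=0$. Invariant vectors have no energy but may have entropy, so they must be excluded from \eqref{main}. Passing to $H_1$, \emph{we assume from now on that $Q=0$}. Then $P$ is injective.

\subsection{Spectral densities at fixed mass}

Decompose $\cH=\int^\oplus\cH_m\,d\mu(m)$ and $U=\int^\oplus U_m\,d\mu(m)$ so that $M$ is the multiplication by $m$. For almost all $m$, the representation $U_m$ has spectrum in the positive mass $m$ shell and no non-zero invariant vector. We write $P$ for its Hamiltonian too, and
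\[
\sigma(E)=\sqrt{E^2-m^2}\,,\qquad |E|\geq m\,.
\]
Let $L\subset H(O_R)$ be a finite-dimensional real subspace and $V=L+iL$. We choose the components $v_m\in\cH_m$ to be linear in $v\in V$. The next proposition is a form of the Jost-Lehmann-Dyson representation \cite{JL57,D58}, averaged over directions.

\begin{proposition}\label{JLD}
For almost every $m$ there are sesquilinear forms $\rho_m(\zeta;\cdot,\cdot)$ on $V$, entire in $\zeta\in\mathbb C$, and constants $C,N$, such that
\begin{equation}\label{type}
|\rho_m(\zeta;v,w)|\leq C(1+|\zeta|)^Ne^{2R|\Im\zeta|}\,\|v\|\,\|w\|
\end{equation}
and, for every bounded Borel function $g$,
\begin{align}
\big(v_m,g(P)w_m\big)&=\int_m^\infty g(E)\,\rho_m(E;v,w)\,\sigma(E)^{d-2}dE\,,\label{pos}\\
\big((S_Lw)_m,g(P)(S_Lv)_m\big)&=\int_m^\infty g(E)\,\rho_m(-E;v,w)\,\sigma(E)^{d-2}dE\,.\label{neg}
\end{align}
In particular, $\rho_m(E;\cdot,\cdot)$ is positive semidefinite for real $E$ with $|E|\geq m$.
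\end{proposition}
\begin{proof}
If $|\bx|>2R+|x_0|$, there is a wedge $W$ with $O_R+x\subset W$ and $O_R\subset W'$. By Lemma \ref{mass} and locality, $(h,f(M)U(x)k)$ is real for $h,k\in L$ and $f$ real. By sesquilinearity,
\[
\big(v,f(M)U(x)w\big)=\big(S_Lw,f(M)U(-x)S_Lv\big)\,,\qquad v,w\in V\,.
\]
Let $f$ vary, let $v,w$ run over a basis of $V$, and $x$ over a countable dense set. We find that, for almost every $m$, the continuous function
\[
G(x)=\big(v_m,U_m(x)w_m\big)-\big((S_Lw)_m,U_m(-x)(S_Lv)_m\big)
\]
vanishes for $|\bx|>2R+|x_0|$.

With $\omega=(\bp^2+m^2)^{1/2}$, the two terms of $G$ have the form $\int e^{\pm ix_0\omega-i\bx\cdot\bp}d\nu_\pm(\bp)$. Here $\nu_\pm$ are finite complex measures on $\RR^d$, with no atom at $0$ if $m=0$. The tempered distributions $G(0,\cdot)$ and $-i\partial_0G(0,\cdot)$ are supported in $|\bx|\leq2R$, and are the Fourier transforms of $\nu_+-\nu_-$ and $\omega(\nu_++\nu_-)$. By the Paley-Wiener-Schwartz theorem, these two measures have entire densities $a(\bp)$ and $b(\bp)$, bounded on $\mathbb C^d$ by a multiple of $(1+|\bp|)^{N'}e^{2R|\Im\bp|}$. Therefore $d\nu_\pm=(b\pm\omega a)\,d\bp/2\omega$. Set
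\[
\rho_m(\zeta;v,w)=\frac12\int_{S^{d-1}}\Big(b\big(\sqrt{\zeta^2-m^2}\,\mathbf n\big)+\zeta\,a\big(\sqrt{\zeta^2-m^2}\,\mathbf n\big)\Big)d\mathbf n\,.
\]
The integral is even in the square root, hence entire in $\zeta$. One determination of the root lies within distance $m$ of $\zeta$, which gives \eqref{type}. Equations \eqref{pos} and \eqref{neg} follow from $d\bp/\omega=\sigma(\omega)^{d-2}d\omega\,d\mathbf n$.
\end{proof}

\section{Universal bound}

We first prove \eqref{modular}. We use interpolation of analytic families, as in \cite{St56}, dilating the energy variable about the point $-m$.

\begin{theorem}\label{thmmod}
Let $d\geq2$, let $L\subset H(O_R)$ be a closed real linear subspace, and $0<s<1/2$. Then
\[
\big(v,e^{-R\tan(\pi s)(P+M)}v\big)\leq(\cos\pi s)^{d-1}\,(v,\Delta_L^sv)\,,\qquad v\in L+iL\,.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{approx}, we may assume that $L$ is finite-dimensional. For $z=\alpha+iy$ in the strip $\Sigma=\{0\leq\alpha\leq1\}$, set $v(z)=\Delta_L^{(s-z)/2}v$ and
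\[
c(z)=\frac{\cos\pi z+\cos\pi s}{2\cos\pi s}\,,\qquad
\gamma(z)=\frac{1+\cos\pi(z-s)}{2\cos\pi s}\,,\qquad
\ell(z)=\frac{R\sin\pi z}{\cos\pi s}\,.
\]
The vectors $v(z)$ form a bounded subset of $V=L+iL$. On $\Sigma$,
\begin{equation}\label{damp}
2R\,|\Im c(z)|=\frac{R\sin\pi\alpha\,|\sinh\pi y|}{\cos\pi s}\leq\frac{R\sin\pi\alpha\,\cosh\pi y}{\cos\pi s}=\Re\ell(z)\,.
\end{equation}
On the boundary $\partial\Sigma$, the function $c$ is real, with $c\geq1$ if $\alpha=0$ and $c<0$ if $\alpha=1$. Moreover $|\gamma|=|c|$ there, because $|1+\cos(a+ib)|=\cosh b+\cos a$ for real $a,b$.

Fix $\varepsilon>0$ and, with $\rho_m$ as in Proposition \ref{JLD}, define
\[
F_m(z)=\gamma(z)^{d-1}\int_m^\infty\rho_m\big(c(z)(E+m)-m;\,v(\bar z),v(z)\big)\,e^{-(\ell(z)+\varepsilon)(E+m)}\,\sigma(E)^{d-2}dE\,.
\]
By \eqref{type} and \eqref{damp}, the integral converges locally uniformly on $\Sigma$. So $F_m$ is continuous on $\Sigma$, holomorphic in the interior, and of at most exponential growth in $|y|$. Since $c(s)=1$ and $v(s)=v$, equation \eqref{pos} gives
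\begin{equation}\label{value}
F_m(s)=(\cos\pi s)^{1-d}\big(v_m,e^{-(R\tan\pi s+\varepsilon)(P+m)}v_m\big)\,.
\end{equation}

Let now $z\in\partial\Sigma$, $c=c(z)$ and $E'=c(E+m)-m$, with $E\geq m$. Then $E'\geq m$ if $\alpha=0$, and $E'\leq-m$ if $\alpha=1$. In both cases $c(c-1)\geq0$, so
\[
\sigma(E')^2=c^2\sigma(E)^2+2m\,c(c-1)(E+m)\geq c^2\sigma(E)^2\,.
\]
As $d\geq2$, it follows that $|\gamma(z)|^{d-1}\sigma(E)^{d-2}|dE|\leq\sigma(E')^{d-2}|dE'|$. The exponential in $F_m$ has modulus at most one. By the Cauchy-Schwarz inequality for the positive form $\rho_m(E';\cdot,\cdot)$, and by \eqref{pos} and \eqref{neg}, we get
\[
|F_m(z)|\leq\tfrac12\big(n_m(z)+n_m(\bar z)\big)\,,\qquad
n_m(z)=\begin{cases}\|v(z)_m\|^2&\text{if }\alpha=0\,,\\ \|(S_Lv(z))_m\|^2&\text{if }\alpha=1\,.\end{cases}
\]
Thus $F_m$ is bounded on $\partial\Sigma$, hence on $\Sigma$ by the Phragm\'en-Lindel\"of principle. With $\kappa_s$ the harmonic measure of $\partial\Sigma$ at $s$, a probability measure, we then have
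\[
F_m(s)\leq\int_{\partial\Sigma}\tfrac12\big(n_m(z)+n_m(\bar z)\big)\,d\kappa_s(z)\,.
\]
Now $\int n_m(z)\,d\mu(m)=(v,\Delta_L^sv)$ for every $z\in\partial\Sigma$; for $\alpha=1$, this follows from $\|S_Lw\|=\|\Delta_L^{1/2}w\|$. Hence $\int F_m(s)\,d\mu(m)\leq(v,\Delta_L^sv)$. We conclude by \eqref{value}, letting $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cortheta}
Let $d\geq3$ and $L$ be as above. If $\phi\in\cH$ and $\phi_L$ is its orthogonal projection onto $\overline{L+iL}$, then
\[
\big(\phi_L,\theta(\Delta_L)\phi_L\big)\leq\pi R\,\big(\phi,(P+M)\phi\big)\,.
\]
\end{corollary}
\begin{proof}
Put $T=P+M$ and let $v\in L+iL$. With the substitution $\tau=R\tan\pi s$, Theorem \ref{thmmod} and \eqref{inv} give
\[
(v,T^{-1}v)=\int_0^\infty(v,e^{-\tau T}v)\,d\tau\leq\pi R\int_0^{1/2}(\cos\pi s)^{d-3}(v,\Delta_L^sv)\,ds\leq\pi R\,\big(v,\theta(\Delta_L)^{-1}v\big)\,.
\]
So, if $(\phi,T\phi)$ is finite, $|(\phi,v)|^2\leq\pi R\,(\phi,T\phi)\,(v,\theta(\Delta_L)^{-1}v)$. Take $v=\theta(\Delta_L)e_n\phi_L$, with $e_n$ the spectral projection of $\Delta_L$ for $[1/n,n]$. Then $(\phi,v)$ and $(v,\theta(\Delta_L)^{-1}v)$ both equal $(\phi_L,\theta(\Delta_L)e_n\phi_L)$. Let $n\to\infty$.
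\end{proof}

\begin{theorem}\label{thmmain}
Let $H$ be a local, translation covariant net on $\RR^{d+1}$, $d\geq3$. For every region $C\subset O_R$ and every $\phi\in\cH$,
\[
S_H(\phi\rel C)\leq\pi R\,\big(\phi,(P+M)\phi\big)\leq2\pi R\,(\phi,P\phi)\,.
\]
\end{theorem}
\begin{proof}
By monotonicity, we may take $C=O_R$. Apply Lemma \ref{ent} and Corollary \ref{cortheta} with $L=H(O_R)$.
\end{proof}

Our assumptions do not depend on the frame. So, for the double cone with past and future vertices $a$ and $b$, the bound is the expectation value of $\frac\pi2\big((b-a)^\mu P_\mu+|b-a|M\big)$, with $|b-a|$ the proper time.

If $H$ is Poincar\'e covariant with the Bisognano-Wichmann property, its dual net is local and covariant under the same representation \cite[Sect.~3.1]{LM24}. Theorem \ref{thmmain} then completes \eqref{LM} to
\[
S_H(\phi\rel O_R)\leq S_{\tilde U}(\phi\rel O_R)\leq\pi R\,\big(\phi,(P+M)\phi\big)\,.
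\]

Theorem \ref{thmmod} also sharpens, for double cones, the bounds of \cite{L25} for the modular Hamiltonian and for localized states.

\begin{corollary}\label{corloc}
Let $d\geq2$.
\begin{itemize}
\item[$(i)$] $-(v,\log\Delta_{H(O_R)}v)\leq\pi R\,(v,(P+M)v)$ for all $v\in H(O_R)+iH(O_R)$.
\item[$(ii)$] Let $\cA$ be a local, translation covariant net of von Neumann algebras with positive energy and a unique vacuum vector $\Omega$, cyclic for each $\cA(O)$. If $\Psi=u\Omega$ with $u\in\cA(O_R)$ an isometry, then Araki's relative entropy satisfies
\[
S(\Psi\rel\Omega)_{\cA(O_R)}\leq\pi R\,\big(\Psi,(P+M)\Psi\big)\,.
\]
\end{itemize}
\end{corollary}
\begin{proof}
$(i)$: Put $\Delta=\Delta_{H(O_R)}$. By Theorem \ref{thmmod} and $1-e^{-a}\leq a$, we have $(v,(1-\Delta^s)v)\leq R\tan(\pi s)\,(v,(P+M)v)$. Divide by $s$ and let $s\downarrow0$. As $1-\lambda\leq(1-\lambda^s)/s\uparrow-\log\lambda$, monotone convergence applies.

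$(ii)$: We have $\overline{\cA(O)_{\rm sa}\Omega}=\RR\Omega\oplus H(O)$, with $H$ a net on $\Omega^\perp$. So the modular operator of $\cA(O_R)$ is $\Delta=1\oplus\Delta_{H(O_R)}$. Since $S(\Psi\rel\Omega)_{\cA(O_R)}=-(\Psi,\log\Delta\,\Psi)$ for such a vector $\Psi$ \cite[Sect.~2.3]{L25}, the claim follows from $(i)$.
\end{proof}

\section{Optimality and the scalar nets}

Let $H^{(m)}$ be the net of the scalar representation of mass $m\geq0$, with $m>0$ if $d=1$. It acts on $L^2(\RR^d,d\bp/\omega)$, and $H^{(m)}(O)$ is the closure of the Fourier transforms, restricted to the mass shell, of the real test functions supported in $O$.

Let $\chi$ be a smooth complex function supported in $[-R,R]$, and put
\[
F(E)=\int\chi(t)e^{iEt}dt\,,\qquad v(\bp)=F(\omega)\,.
\]
Approximating $\chi(x_0)\delta(\bx)$ by test functions in $O_R$, we see that $v$ is in the domain of the Tomita operator $S$ of $H^{(m)}(O_R)$, and $Sv=\overline{F(-\omega)}$. The spectral measures of $P$ in $v$ and $Sv$ are thus $|S^{d-1}|\,|F(\pm E)|^2\sigma(E)^{d-2}dE$ on $[m,\infty)$.

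\begin{lemma}\label{test}
Let $g$ be continuous on $[m,\infty)$ and positive on $(m,\infty)$. If $S_{H^{(m)}}(\phi\rel O_R)\leq R\,(\phi,g(P)\phi)$ for all $\phi$, then
\[
\big(v,g(P)^{-1}v\big)\leq R\int_0^1\|v\|^{2(1-s)}\|Sv\|^{2s}ds\,.
\]
\end{lemma}
\begin{proof}
Let $\Delta=S^*S$. Lemma \ref{ent} gives $A(\Delta)\leq Rg(P)$, hence $g(P)^{-1}\leq RA(\Delta)^{-1}$ as quadratic forms. Now use \eqref{inv} and H\"older's inequality.
\end{proof}

\begin{theorem}\label{thmopt}
Let $d\geq3$, $m\geq0$ and $g$ be as above. If $S_{H^{(m)}}(\phi\rel O_R)\leq R\,(\phi,g(P)\phi)$ for all $\phi$ and all $R>0$, then
\[
g(E)\geq\pi(E+m)\,,\qquad E\geq m\,.
\]
In particular, the constant $2\pi$ in Theorem \ref{thmmain} is optimal.
\end{theorem}
\begin{proof}
Fix $E_0>m$ and put $a=E_0+m$. With $t=R\tanh y$, we choose
\[
\chi(t)=\exp\big(imt-iRay-\sqrt R\,y^2\big)\,,\qquad|t|<R\,,
\]
and let $R\to\infty$. We have $(i\partial_t-E_0)^j\chi=p_j\chi$, where $p_0=1$ and
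\[
p_1=a\sinh^2y-2iR^{-1/2}y\cosh^2y\,,\qquad p_{j+1}=p_1p_j+iR^{-1}\cosh^2y\;\partial_yp_j\,.
\]
So $p_j$ is a fixed polynomial in $y$, $e^{\pm y}$ and $R^{-1/2}$, which vanishes at $y=R^{-1/2}=0$ if $j\geq1$. In particular $\chi$, extended by zero, is smooth, and
\begin{equation}\label{moments}
(E-E_0)^jF(E)=R\int_\RR p_j(y)\exp\big(i(E+m)R\tanh y-iRay-\sqrt R\,y^2\big)\frac{dy}{\cosh^2y}\,.
\end{equation}

As $|\chi|^2dt=Re^{-2\sqrt Ry^2}\cosh^{-2}y\,dy$, we have $\|\chi\|_2\to\infty$ and $\|p_j\chi\|_2/\|\chi\|_2\to0$ for $j\geq1$. By Plancherel's theorem, all the moments about $E_0$, of positive order, of the probability measure $|F|^2dE/\|F\|_2^2$ tend to zero. Therefore $\|v\|\to\infty$, and the spectral measure of $P$ in $v/\|v\|$ converges weakly to the Dirac measure at $E_0$.

Let now $E\leq-m$ and $0<\beta<\pi/2$. In \eqref{moments}, with $j=d$, shift the contour to $\Im y=-\beta$. There $\Im\tanh y<0$, so the factor $e^{i(E+m)R\tanh y}$ has modulus at most one. For $R\geq1$ we get
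\[
|E-E_0|^d\,|F(E)|\leq C_\beta R\,e^{\sqrt R\beta^2-Ra\beta}\,,
\]
hence $\|Sv\|^2\leq e^{-2Ra\beta+o(R)}$. So $k=\log(\|v\|^2/\|Sv\|^2)$ satisfies $\liminf k/R\geq\pi a$.

By Lemma \ref{test}, $(v,g(P)^{-1}v)/\|v\|^2\leq R\int_0^1e^{-sk}ds\leq R/k$ for large $R$. In the limit, $1/g(E_0)\leq1/\pi a$. The last statement follows by taking $E=m>0$.
\end{proof}

\begin{proposition}\label{low}
Let $d\leq2$ and $R>0$. There is no constant $C$ such that $S_H(\phi\rel O_R)\leq C(\phi,P\phi)$ for all nets $H$ and all vectors $\phi$.
\end{proposition}
\begin{proof}
Take $\chi$ real with $F(0)\neq0$, so $Sv=v$. By Lemma \ref{test}, the bound for $H^{(m)}$ would give
\[
\int_m^\infty E^{-1}|F(E)|^2\sigma(E)^{d-2}dE\leq C\int_m^\infty|F(E)|^2\sigma(E)^{d-2}dE\,.
\]
If $d=2$ and $m=0$, the left-hand side is infinite and the right-hand side is finite. If $d=1$ and $m\to0$, the left-hand side grows like $1/m$ and the right-hand side like $\log(1/m)$.
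\end{proof}

\section{Second quantization}

Let $e^\cH$ be the Bose Fock space over $\cH$, with exponential vectors $e^\phi$, vacuum vector $\Omega=e^0$, vacuum state $\varphi_0$, and Weyl unitaries
\[
\mathsf V(h)e^\phi=e^{-\|h\|^2/2-(h,\phi)}\,e^{h+\phi}\,.
\]
Let $\cR(L)$ be the von Neumann algebra generated by the $\mathsf V(h)$, $h\in L$. The Hamiltonian of the net $O\mapsto\cR(H(O))$ is $d\Gamma(P)$. We now extend Theorem \ref{thmmain}, which concerns coherent states, to all states.

\subsection{A logarithmic Sobolev inequality}

Proposition \ref{LSI} below is, in essence, the sharp logarithmic Sobolev inequality for the quantum Ornstein-Uhlenbeck semigroup. This is due to Beigi and Rahimi-Keshari \cite{BR23} for one mode, and to Beigi and Mehrabi \cite{BM26} for several modes at equal temperature; see also \cite{W26}. We need modes at different temperatures, so we include a proof, with no claim of novelty for the method. As in \cite{BM26}, it passes through qubits; the tensorization step follows \cite{BDR20}, and the central limit argument goes back to Gross \cite{G75}.

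We regard the matrix algebra $M_2$ as a Hilbert space with the Hilbert-Schmidt norm, with matrix units $E_{ab}$, $a,b\in\{0,1\}$. For $0<r\leq1$, put $t=\theta(r^2)$, so that $\theta(r^{-2})=rt$ and $-\log r^2=(1-r)t$. Define $\xi_r=(1+r^2)^{-1/2}\operatorname{diag}(1,r)$ and a positive operator $T_r$ on $M_2$ by
\[
(X,T_rX)=t\,|X_{10}|^2+rt\,|X_{01}|^2+\frac{t(1+r)}{1+r^2}\,|rX_{00}-X_{11}|^2\,.
\]
Given $r_1,\dots,r_n$, let $\xi=\xi_{r_1}\otimes\cdots\otimes\xi_{r_n}$, and let $T$ be the sum of the $T_{r_j}$, each acting on the $j$-th factor of $M_2^{\otimes n}$. Note that $T\xi=0$.

\begin{lemma}\label{qubit}
For every unit vector $X\in M_2^{\otimes n}$, the relative entropy of the density matrices $XX^*$ and $\xi^2$ is at most $(X,TX)$.
\end{lemma}
\begin{proof}
Put $\eta(X)=-\Tr XX^*\log XX^*$. We have to show that $\eta(X)+\sum_jf_j(X)\geq0$, where $f_j$ is the quadratic form
\[
f(X)=(X,T_rX)+\Tr(XX^*\log\xi_r^2)\,,\qquad r=r_j\,,
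\]
acting on the $j$-th factor. In $f$, the coefficients of $|X_{01}|^2$ and $|X_{10}|^2$ both equal $rt-\log(1+r^2)$, which is the mean of those of $|X_{00}|^2$ and $|X_{11}|^2$. Hence
\begin{equation}\label{fj}
f_j(X)=\tfrac12\Tr k_j(XX^*+X^*X)-q_j\,\Re\Tr(X^*b_jXb_j^*)\,,
\end{equation}
where $q_j>0$, and $k_j$, $b_j$ are a real diagonal matrix and $E_{01}$ in the $j$-th factor.

\emph{Reduction to $X\geq0$.} Write $X=w|X|$ with $w$ unitary. The last trace in \eqref{fj} is the scalar product of $|X|^{1/2}b_j|X|^{1/2}$ and $|X|^{1/2}w^*b_jw|X|^{1/2}$. The Cauchy-Schwarz inequality thus gives $f_j(X)\geq\frac12\big(f_j(|X|)+f_j(|X^*|)\big)$. As $\eta(X)=\eta(|X|)=\eta(|X^*|)$, for each $n$ it suffices to consider $X\geq0$.

\emph{The case $n=1$.} Let $\delta=\det X\in[0,1/2]$, so $(X_{00}+X_{11})^2=1+2\delta$. Expanding $f$, we find
\[
f(X)=\Lambda(\delta)+t\Big(\frac{1+r}{1+r^2}-\frac1{1+r}\Big)(rX_{00}-X_{11})^2\geq\Lambda(\delta)\,,
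\]
with $\Lambda(\delta)=rt-\log(1+r^2)-rt(1+2\delta)/(1+r)$. The entropy $\eta$ is a function of $\delta$. If $\delta=u/(1+u^2)$, $0<u<1$, then $d\eta/d\delta=2B(u^2)$, which increases with $u$. So $\eta+\Lambda$ is convex in $\delta$. At $u=r$ it vanishes, because $\eta(\xi_r)+f(\xi_r)=0$, and so does its derivative, because $B(r^2)=rt/(1+r)$. Thus $\eta+\Lambda\geq0$.

\emph{Induction on $n$.} Let $X_{ab}$ be the blocks of $X\geq0$ with respect to the first factor. King's inequality \cite{K03} states that, for a positive $2\times2$ block matrix and $p\geq2$, the Schatten norms satisfy
\[
\|X\|_p\leq\big\|\big(\|X_{ab}\|_p\big)_{a,b}\big\|_p\,.
\]
Equality holds at $p=2$. Let $Y$ be the positive $2\times2$ matrix with entries $Y_{ab}=\|X_{ab}\|_2$, and $\hat X_{ab}=X_{ab}/Y_{ab}$ for the non-zero blocks. The derivative of $\log\|Z\|_p$ at $p=2$ is $-\frac14\eta(Z/\|Z\|_2)$, so differentiating King's inequality gives
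\[
\eta(X)\geq\eta(Y)+\sum_{a,b}Y_{ab}^2\,\eta(\hat X_{ab})\,.
\]
By \eqref{fj} and the Cauchy-Schwarz inequality, $f_1(X)\geq f(Y)$. For $j\geq2$, we have $f_j(X)=\sum_{a,b}Y_{ab}^2f_j(\hat X_{ab})$. Now apply the case $n=1$ to $Y$, and the induction hypothesis to each $\hat X_{ab}$.
\end{proof}

We shall use Kosaki's formula \cite{K86}, \cite[Thm.~5.11]{OP}. Let $\psi,\psi_0$ be normal states of a von Neumann algebra, and $\mathcal N$ a $*$-strongly dense subspace containing $1$. Then
\[
S(\psi\rel\psi_0)=\sup\Big\{\log k-\int_{1/k}^\infty\Big(\psi\big((1-y_\tau)^*(1-y_\tau)\big)+\tau^{-1}\psi_0(y_\tau y_\tau^*)\Big)\frac{d\tau}\tau\Big\}\,,
\]
where $k\in\mathbb N$, and $\tau\mapsto y_\tau\in\mathcal N$ runs over the step functions with finitely many values that equal $1$ for large $\tau$. In particular, the relative entropy is convex and lower semicontinuous.

\begin{proposition}\label{LSI}
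Let $L$ be a standard subspace of a finite-dimensional Hilbert space $\cK$. For every unit vector $\Psi\in e^\cK$,
\[
S(\Psi\rel\Omega)_{\cR(L)}\leq\big(\Psi,d\Gamma(\theta(\Delta_L))\Psi\big)\,.
\]
\end{proposition}
\begin{proof}
Diagonalizing $\Delta_L$, we write $L$ as a direct sum of $n$ subspaces of two kinds. The first is $\{\zeta e+r\bar\zeta J_Le:\zeta\in\mathbb C\}$, with $\Delta_Le=r^2e$ and $r<1$. The second is $\RR e$, with $\Delta_Le=e$, and we then put $r=1$. In both cases $\|e\|=1$.

Embed $\cK$ isometrically into $M_2^{\otimes n}$ by replacing the $j$-th factor of $\xi$ as follows: $e\mapsto E_{10}$ and $J_Le\mapsto-E_{01}$ in the first case, $e\mapsto(E_{10}-E_{01})/\sqrt2$ in the second. Then $\cK\perp\xi$ and $T|_\cK=\theta(\Delta_L)$. Moreover, each $h\in L$ has the form $h=a(h)\xi$, with $a(h)$ a skew-adjoint matrix depending real linearly on $h$; indeed $\sqrt{1+r^2}\,(\zeta E_{10}-\bar\zeta E_{01})\xi_r=\zeta E_{10}-r\bar\zeta E_{01}$.

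On $M_2^{\otimes nN}$, let $T_N$ be the sum of the $N$ copies of $T$, and set
\[
e_N(\phi)=(\xi+N^{-1/2}\phi)^{\otimes N}\,,\qquad \mathsf V_N(h)=\big(\exp(N^{-1/2}a(h))\big)^{\otimes N}\,,
\]
for $\phi\in\cK$, $h\in L$. Each tensor factor of $\mathsf V_N(h)e_N(\phi)$ equals $\xi+N^{-1/2}(h+\phi)+N^{-1}\psi+O(N^{-3/2})$, where $(\xi,\psi)=-\|h\|^2/2-(h,\phi)$. Therefore, as $N\to\infty$,
\begin{equation}\label{CLT}
\big(\mathsf V_N(h)e_N(\phi),\mathsf V_N(h')e_N(\phi')\big)\to\big(\mathsf V(h)e^\phi,\mathsf V(h')e^{\phi'}\big)\,.
\end{equation}
Also
\[
\big(e_N(\phi),T_Ne_N(\phi')\big)=(\phi,T\phi')\big(1+(\phi,\phi')/N\big)^{N-1}\to\big(e^\phi,d\Gamma(\theta(\Delta_L))e^{\phi'}\big)\,.
\]

Let $\Psi=\sum_ic_ie^{\phi_i}$ be a finite sum, and let $X_N$ be $\sum_ic_ie_N(\phi_i)$, normalized. In Kosaki's formula for $\cR(L)$, take for $\mathcal N$ the linear span of the Weyl unitaries. Given a step function, replace each $\mathsf V(h)$ in it by $\mathsf V_N(h)$. By \eqref{CLT} and $\mathsf V_N(h)^*=\mathsf V_N(-h)$, the corresponding Kosaki functionals for the states of $X_N$ and $\xi^{\otimes N}$ converge to the given one. Hence $S(\Psi\rel\Omega)_{\cR(L)}$ is at most the lower limit of the relative entropies of these states. By Lemma \ref{qubit},
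\[
S(\Psi\rel\Omega)_{\cR(L)}\leq\lim_N\,(X_N,T_NX_N)=\big(\Psi,d\Gamma(\theta(\Delta_L))\Psi\big)\,.
\]
The exponential vectors span a core for $d\Gamma(\theta(\Delta_L))$, so the general case follows by lower semicontinuity.
\end{proof}

\subsection{The bound for all states}

\begin{theorem}\label{thmFock}
Let $H$ be a local, translation covariant net on $\RR^{d+1}$, $d\geq3$. For every normal state $\varphi$ of $B(e^\cH)$,
\[
S(\varphi\rel\varphi_0)_{\cR(H(O_R))}\leq\pi R\,\varphi\big(d\Gamma(P+M)\big)\leq2\pi R\,\varphi\big(d\Gamma(P)\big)\,.
\]
\end{theorem}
\begin{proof}
Every step function with values in the span of the $\mathsf V(h)$, $h\in H(O_R)$, involves finitely many $h$. So, by Kosaki's formula, it suffices to bound the relative entropy on $\cR(L)$, with $L\subset H(O_R)$ finite-dimensional.

Let $\cK=L+iL$, so $e^\cH=e^\cK\otimes e^{\cK^\perp}$. The restriction of $\varphi$ to $B(e^\cK)$ is a countable convex combination of vector states. By Proposition \ref{LSI}, convexity and lower semicontinuity,
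\[
S(\varphi\rel\varphi_0)_{\cR(L)}\leq\varphi\big(d\Gamma(\theta(\Delta_L)\oplus0)\big)\,.
\]
By Corollary \ref{cortheta}, $\theta(\Delta_L)\oplus0\leq\pi R(P+M)$, and $d\Gamma$ preserves this order.
\end{proof}

The coherent state of $\phi$ has relative entropy $S_H(\phi\rel O_R)$, and the expectation value of $d\Gamma(g(P))$ in it is $(\phi,g(P)\phi)$. So Theorem \ref{thmopt} and Proposition \ref{low} show that Theorem \ref{thmFock} is optimal too, both in its constants and in the range of $d$.

\end{document}
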